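\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf (#1)}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{The Betti numbers of random $1$-out complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the random $1$-out $d$-complex on $n$ vertices, every $(d-1)$-face picks a random $d$-face containing it. Linial and Peled proved that its real Betti numbers are $o(n^d)$. We determine the Betti numbers asymptotically, for every $d\ge2$ and over every field: they have order $n^{d-1}$, with explicit constants that do not depend on the field. For the process in which the choices are made one at a time, we describe the homology throughout the critical window, and we locate the birth of the first large $d$-cycle to within $o(n^{d-1})$ steps.
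\end{abstract}

\maketitle

\section{Introduction}

In 1954 Kruskal \cite{kr} studied the graph obtained by joining each point of $[n]=\{1,\dots,n\}$ to its image under a uniformly random mapping $[n]\to[n]$.

\begin{theorem}[Kruskal]\label{thm:Kr}
The expected number of components of this graph is $\frac12\log n+O(1)$.
\end{theorem}

Each component has one cycle. So a single independent choice at every vertex produces a graph that is within about $\log n$ edges of a spanning tree.

Spanning trees have higher-dimensional counterparts, the hypertrees enumerated by Kalai \cite{ka}. Looking for a simple random construction of complexes close to hypertrees, Linial and Peled \cite{lp} introduced a $d$-dimensional version of the random mapping, the $1$-out complex. Its distance from a hypertree is measured by its two top Betti numbers. The purpose of this paper is to find these numbers, and so to obtain the analogue of Theorem \ref{thm:Kr} in every dimension.

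Throughout, $d\ge2$ is fixed and $n\to\infty$. An event holds {\it with high probability (w.h.p.)} if its probability tends to $1$. We write
$$
N=\binom nd,\qquad M=\binom n{d-1},\qquad r=n-d.
$$

\subsection{Topological preliminaries}

We call the $d$-subsets of $[n]$ {\it ridges} and the $(d+1)$-subsets {\it simplices}. Two ridges are {\it neighbors} if their union is a simplex. A ridge lies in $r$ simplices and has $dr$ neighbors. All our complexes $Y$ consist of the complete $(d-1)$-skeleton on $[n]$ together with some simplices, which we call the {\it faces} of $Y$.

Fix a field. A {\it cochain} $f$ is an alternating function on the ordered ridges with values in the field. We regard it as a function on ridges by listing vertices in increasing order. Its {\it coboundary} is the function
$$
\delta f(v_0,\dots,v_d)=\sum_{i=0}^d(-1)^if(v_0,\dots,\widehat{v_i},\dots,v_d),
$$
which we define on {\it all} simplices. The sizes of the supports are denoted by $|f|$ and $|\delta f|$. A cochain is a {\it cocycle} of $Y$ if $\delta f$ vanishes on the faces of $Y$. It is {\it trivial} if $\delta f$ vanishes on all simplices. The cocycles modulo the trivial cochains form the cohomology $H^{d-1}(Y)$, whose dimension is the Betti number $\beta_{d-1}$.

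The Betti number $\beta_d$ is the dimension of the space of linear relations among the boundaries of the faces. A {\it circuit} is a minimal set of faces with linearly dependent boundaries. Each circuit supports one relation up to scaling, and these relations span all the others. If $Y$ has $|Y|$ faces, the Euler--Poincar\'e formula reads
\begin{equation}\label{euler}
\beta_d-\beta_{d-1}=|Y|-\binom{n-1}d .
\end{equation}

A cochain is {\it minimal} if adding a trivial cochain cannot decrease the size of its support. By the triangle inequality, the restriction of a minimal cochain to any subset of its support is minimal. Put
$$
W(f)=\frac{d+1}{r}\,|\delta f|,
$$
so that $W(f)/N$ is the proportion of simplices on which $\delta f\ne0$. Meshulam and Wallach \cite{mw} proved that $|\delta f|\ge n|f|/(d+1)$ for every minimal cochain with values in a finite abelian group. In particular, over $\F_p$,
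\begin{equation}\label{MW}
W(f)\ge|f|\quad\text{for minimal }f.
\end{equation}

\subsection{The Linial--Peled and M\'esz\'aros theorems}

In the {\it $1$-out complex} $Y(n)$, each ridge $\tau$ independently picks a uniformly random simplex $\sigma(\tau)\supset\tau$, and the faces are the simplices picked at least once. The following was proved in \cite{lp} by spectral methods and local weak convergence.

\begin{theorem}[Linial--Peled]\label{thm:LP}
Over $\R$, w.h.p.\ $\beta_d(Y(n))=o(n^d)$.
\end{theorem}

By \eqref{euler} the same then holds for $\beta_{d-1}$. Spectral methods do not apply over finite fields, and Linial and Peled left that case open. M\'esz\'aros confirmed their conjecture for $d=2$, first over $\F_2$ \cite{me1} and then over all prime fields \cite{me2}, using large deviations for dense graphs.

\begin{theorem}[M\'esz\'aros]\label{thm:Me}
If $d=2$ and $p$ is a prime, then over $\F_p$, w.h.p.\ $\beta_1(Y(n))=o(n^2)$.
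\end{theorem}

To our knowledge, the finite field statement has remained open for $d\ge3$, and the order of magnitude of the Betti numbers has not been determined for any $d\ge2$ over any field.

\subsection{Main results}

Let $\xi=\xi_d$ be the root in $(0,1)$ of $\xi=e^{-d(1-\xi)}$, and let
$$
c_d=\sum_{\ell\ge2}\frac{\xi^\ell}{\ell}=-\log(1-\xi)-\xi .
$$

\begin{theorem}\label{thm:main}
For every $d\ge2$ and every fixed field,
$$
\frac{\beta_{d-1}(Y(n))}{M}\to c_d,\qquad \frac{\beta_d(Y(n))}{M}\to c_d+\frac12
$$
in probability.
\end{theorem}

For $d=2$ this gives $\beta_1\approx0.0239\,n$ and $\beta_2\approx0.5239\,n$. By universal coefficients, the theorem also shows that for each fixed prime $p$ the $p$-primary torsion of $H_{d-1}(Y(n);\Z)$ w.h.p.\ has $o(n^{d-1})$ generators. We make no claim about primes that grow with $n$.

The complex $Y(n)$ lies inside a critical window, which we can describe completely. Fix $x\ge0$. In the complex $Y(n,x)$, each ridge independently {\it abstains} with probability $q=xM/N$, and otherwise picks a simplex as before. Theorem \ref{thm:main} is the case $x=0$ of the next result.

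\begin{theorem}\label{thm:window}
For every $d\ge2$, every $x\ge0$ and every fixed field, in probability,
\begin{align*}
\beta_{d-1}(Y(n,x))/M&\to\max\{c_d+\xi x,\ x-\tfrac12\},\\
\beta_d(Y(n,x))/M&\to\max\{c_d+\tfrac12-(1-\xi)x,\ 0\}.
\end{align*}
\end{theorem}

In the {\it $1$-out process} the $N$ ridges make their choices one at a time, in uniformly random order.

\begin{theorem}\label{thm:process}
Fix a field. W.h.p.\ the first circuit with more than $\log n$ faces appears in the $1$-out process at step
$$
N-\left(\frac{c_d+1/2}{1-\xi}+o(1)\right)M,
$$
and it has $\Omega(N)$ faces.
\end{theorem}

The quantity $(c_d+\xi x)M$ counts cocycles of small support, and the work lies in showing that other cocycles contribute little. We follow Linial and Meshulam \cite{lm} in taking a union bound over minimal cochains. Here there is nothing to spare: to first order, the number of cochains is cancelled by the probability of being a cocycle. For dense cochains and $d=2$, this cancellation is also the basis of \cite{me1,me2}. We obtain it at all relevant densities by sampling vertices, a device familiar from algorithms for dense graphs \cite{akk}. The Loomis--Whitney inequality then supplies a strict gain, unless $\delta f$ vanishes about as rarely as a random function does. Cochains of that last kind are never counted. We control them through the {\it shadow} of the complex, a notion used in \cite{lp2} for the Linial--Meshulam model.

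\section{Proof of Theorem \ref{thm:window}: the lower bound}

Write $Y=Y(n,x)$, and put $\sigma(\tau)=\tau$ if $\tau$ abstains. Every possible value of $\sigma(\tau)$ has probability at most $K/r$, where $K=K(d,x)$ is a constant.

The number of pairs of ridges that pick the same simplex has mean $(1-q)^2dN/(2r)\sim M/2$ and variance $O(M)$. The expected number of such triples is $O(n^{d-2})$. Hence w.h.p.\ $|Y|=N-(x+\frac12+o(1))M$, and \eqref{euler} becomes
\begin{equation}\label{euler2}
\beta_d-\beta_{d-1}=\left(\tfrac12-x+o(1)\right)M.
\end{equation}
So it suffices to treat $\beta_{d-1}$, and we already know that $\beta_{d-1}\ge(x-\frac12-o(1))M$.

Two ridges are {\it linked} if their union is a face of $Y$. The words {\it connected}, {\it component} and {\it distance}, applied to sets of ridges, refer to this graph. The restriction of a cocycle to a component of its support is a cocycle.

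We also use a digraph $D$ on the ridges. It has an arc from $\tau$ to each other ridge of $\sigma(\tau)$, and a loop at $\tau$ if $\tau$ abstains. A {\it cycle} means a directed cycle of $D$, possibly a loop. Put $L=\lceil\sqrt{\log n}\,\rceil$, and call a cycle {\it short} if its length is at most $L$. Note that $L^{O(L)}=n^{o(1)}$.

\begin{lemma}\label{lem:count}
{\rm(i)} For fixed $k\ge0$, the expected number of sets $B$ of at most $4L$ ridges with $\bigl|\bigcup_{\tau\in B}\sigma(\tau)\bigr|\le|B|+k$ is at most $n^{k+o(1)}$.

{\rm(ii)} The expected number of pairs of disjoint short cycles at distance at most $2L$ is at most $n^{d-2+o(1)}$.
\end{lemma}

\begin{proof}
For $|B|=s$, the expectation in (i) is at most $n^{s+k}(s+k)^{(d+1)s}(K/r)^s$.

For (ii), let $B$ consist of the ridges of the two cycles and, for each face along a shortest path between them, a ridge that picked it. Fix a ridge $\tau_0$ of one cycle. List the sets $\sigma(\tau)$, $\tau\in B$, so that each contains $\tau_0$ or shares a ridge with an earlier one. Starting from the $d$ vertices of $\tau_0$, each set adds at most one vertex. A loop adds none. On a longer cycle, the last listed ridge $\tau$ also adds none, because $\sigma(\tau)\subset\sigma(\tau^-)\cup\sigma(\tau^+)$, where $\tau^-$ and $\tau^+$ are its predecessor and successor. So (i) applies with $k=d-2$. Each $B$ contains only $L^{O(L)}$ pairs of cycles.
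\end{proof}

Let $Z_0$ be the span of the cocycles whose support is connected and has at most $L$ ridges. The next lemma completes the proof of the lower bound.

\begin{lemma}\label{lem:local}
Over any field, w.h.p.
$$
\dim Z_0\le(c_d+\xi x+o(1))M\qquad\text{and}\qquad\beta_{d-1}\ge(c_d+\xi x-o(1))M.
$$
\end{lemma}

\begin{proof}
A connected set $F$ of ridges spans at most $|F|+d-1$ vertices. Call it {\it tame} if $|F|\le L$ and
\begin{itemize}
\item[(a)] $F$ spans exactly $|F|+d-1$ vertices;
\item[(b)] each $\tau\in F$ abstains or picks a simplex containing another ridge of $F$;
\item[(c)] no $\tau\notin F$ picks a simplex containing a ridge of $F$.
\end{itemize}
Let $X$ be the number of tame sets.

\step{1} {\it Structure of a tame set.} List its ridges in any order such that each after the first is a neighbor of an earlier one. By (a), each ridge after the first has the form $\rho\cup\{z\}$ with $z$ a new vertex. Its earlier neighbors are therefore exactly the earlier ridges containing $\rho$. In particular no simplex contains three ridges of $F$, since the last of the three would bring no new vertex.

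Proceeding along the list, we can define a $\pm1$-valued cochain $f_F$ on $F$ such that $f_F(\rho,y)=f_F(\rho,z)$ whenever $\rho\cup\{y\}$ and $\rho\cup\{z\}$ both belong to $F$. By (b) and (c), $f_F$ is a cocycle. By connectedness, every cocycle supported in $F$ is a multiple of $f_F$.

The digraph induced by $D$ on $F$ is connected and has all out-degrees equal to $1$. So it has a unique cycle, and by (c), $F$ is the set of all ridges from which this cycle can be reached in $D$. Thus distinct tame sets have disjoint cycles. By Lemma \ref{lem:count}(ii), the expected number of intersecting pairs of distinct tame sets is at most $n^{d-2+o(1)}$.

If the cycle is $\tau_1,\dots,\tau_\ell$ with $\ell\ge2$, begin the list with these ridges. Each of them brings a new vertex, so a vertex that is dropped along the cycle never returns. Hence all the $\tau_i$ contain the $(d-1)$-set $\rho=\tau_1\cap\tau_\ell$.

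\step{2} {\it The number of tame sets.} Every ridge off the cycle arises from its out-neighbor in $F$ by replacing one of $d$ vertices with a new vertex. Label the ridge by this new vertex. The trees hanging on the cycle are then labelled rooted trees with $d$ possible colors on each edge. Their exponential generating function satisfies $T(z)=ze^{dT(z)}$, and $T(e^{-d})=\xi$. Uniformly for $s\le L$, the number of possible sets $F$ of size $s$, together with their induced digraphs, is
$$
(1+o(1))\,Nn^{s-1}\,[z^s]T(z)\qquad\text{or}\qquad(1+o(1))\,Mn^s\,[z^s]\sum_{\ell\ge2}\frac{T(z)^\ell}{\ell},
$$
according as the cycle is a loop or not. The ridges of $F$ make the prescribed choices with probability $(1+o(1))qn^{1-s}$ or $(1+o(1))n^{-s}$, respectively.

Let $F$ be any set of $s\le2L$ ridges. For $\tau\notin F$, let $b_\tau\le s$ be the number of simplices that contain $\tau$ and a ridge of $F$. Then $\sum b_\tau=dsr+O(s^2)$, so (c) has probability
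\begin{equation}\label{closed}
\prod_{\tau\notin F}\left(1-(1-q)\frac{b_\tau}r\right)=(1+o(1))e^{-ds}.
\end{equation}
Summing over $s$, we get $\E X=(x\xi+c_d+o(1))M$.

Applying \eqref{closed} to the union of two sets shows that the disjoint pairs contribute at most $(1+o(1))(\E X)^2$ to $\E X^2$. The intersecting pairs were bounded in (1). So $X/M\to c_d+\xi x$ in probability, by Chebyshev's inequality.

\step{3} {\it The dimension of $Z_0$.} Let $F$ be the support of a cocycle, and suppose that $F$ is connected and $|F|\le L$. Every face containing a ridge of $F$ contains at least two, and so lies within the vertex set of $F$. In particular (b) holds. If (a) fails, apply Lemma \ref{lem:count}(i) to $B=F$. If (c) fails at $\tau$, apply it to $B=F\cup\{\tau\}$. In both cases $k=d-2$. So w.h.p.\ there are at most $n^{d-3/2}$ such supports that are not tame, and $\dim Z_0\le X+Ln^{d-3/2}$.

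\step{4} {\it Independence.} Discard the tame sets that meet another tame set. Discard also those in which some ridge has at least $r/2$ neighbors in tame sets disjoint from its own. By Lemma \ref{lem:count}(i) with $k=d-1$, the expected number of pairs of disjoint tame sets containing neighboring ridges is at most $n^{d-1+o(1)}$. A set of the second kind belongs to at least $r/(2L)$ such pairs. So w.h.p.\ we discard only $o(M)$ sets.

In the support of a trivial cochain, every ridge has at least $r$ neighbors. Hence no nonzero combination of the remaining cocycles $f_F$ is trivial, and $\beta_{d-1}\ge X-o(M)$.
\end{proof}

\section{Proof of Theorem \ref{thm:window}: large cocycles}

In this section the field is $\F_p$, for a fixed prime $p$. The following estimate is the core of the paper.

\begin{lemma}\label{lem:large}
Fix $\eps\in(0,1)$. W.h.p.\ $Y$ has no minimal cocycle $f$ such that
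\begin{equation}\label{range}
|f|\ge\frac{n^{d-1}}{\log^2n},\qquad W(f)\le\left(1-\frac1p-\eps\right)N,
\end{equation}
and every component of the support of $f$ has more than $L$ ridges.
\end{lemma}

We first prove an inequality for cochains with independent values. It rests on the functional form of the Loomis--Whitney inequality (see \cite{fi}): for $h:[n]^d\to[0,\infty)$,
\begin{equation}\label{LW}
\avg_{y\in[n]^{d+1}}\ \prod_{i=0}^dh(y^{(i)})\le\Bigl(\avg_{[n]^d}h^d\Bigr)^{(d+1)/d},
\end{equation}
where $y^{(i)}$ is $y$ with its $i$th entry deleted.

\begin{lemma}\label{lem:gain}
Let $g$ be a random cochain whose values are independent, with laws $\mu_\tau$. Put $\overline U=\sum_\tau\bigl(1-\sum_a\mu_\tau(a)^2\bigr)$ and $c=\eps/(dp^3)$. If $\overline U\le(1-1/p-\eps/2)N$ and $n\ge n_0(d,p,\eps)$, then $\E W(g)\ge(1+c)\overline U$.
\end{lemma}

\begin{proof}
For $t\in\F_p\setminus\{0\}$ put $h_t(\tau)=|\E e^{2\pi itg(\tau)/p}|$ and $u_t=\avg_\tau(1-h_t(\tau)^2)$. By Parseval's identity and Fourier inversion,
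\begin{equation}\label{fourier}
\frac{\overline U}N=\frac1p\sum_{t\ne0}u_t,\qquad
\frac{\E W(g)}N\ge\frac1p\sum_{t\ne0}\avg_\sigma\Bigl(1-\prod_{\tau\subset\sigma}h_t(\tau)\Bigr).
\end{equation}
Extend $h_t$ symmetrically to $[n]^d$, with value $1$ on tuples that have a repeated entry. Since $d\ge2$, we have $\avg h_t^d\le\avg h_t^2=1-u'$, where $u'=(1-O(1/n))u_t$. So the right side of \eqref{LW} is at most $(1-u')(1-u'/d)$. Also $1-\prod_ih_t(y^{(i)})\le\sum_i(1-h_t(y^{(i)})^2)$, so the tuples $y$ with a repeated entry contribute $O(u_t/n)$ to the average of $1-\prod_ih_t(y^{(i)})$. It follows that
\begin{equation}\label{gain}
\avg_\sigma\Bigl(1-\prod_{\tau\subset\sigma}h_t(\tau)\Bigr)\ge u_t+\frac{u_t(1-u_t)}d-O(u_t/n).
\end{equation}
By hypothesis, $u_t\le1-\eps/2$ for some $t\ne0$. If $g'$ is an independent copy of $g$, then for every $t\ne0$
$$
1-h_t(\tau)^2=\E\Bigl[1-\cos\frac{2\pi t(g(\tau)-g'(\tau))}p\Bigr]\ge\frac8{p^2}\,\prob\bigl(g(\tau)\ne g'(\tau)\bigr),
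$$
and so $u_t\ge8p^{-2}\overline U/N$. Now \eqref{fourier} and \eqref{gain} give $\E W(g)\ge(1+4c-O(1/n))\overline U$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:large}]
Let $f$ be a minimal cochain satisfying \eqref{range}. Write $F$ for its support and $m=|F|$. All error terms below are uniform in $f$.

\step{1} {\it Few cycles.} Put $J=3m/L$. By Lemma \ref{lem:count}(ii), w.h.p.\ at most $n^{d-3/2}\le m/L$ short cycles are within distance $2L$ of a disjoint short cycle. Assume this, and suppose that all components of $F$ have more than $L$ ridges. Consider a family of disjoint cycles in $F$. At most $m/L$ of them are not short, and at most $m/L$ are of the exceptional kind just described. For each of the others, choose a connected $L$-subset of $F$ meeting it. These subsets are disjoint, so there are at most $m/L$ of them.

It is therefore enough to show that w.h.p.\ no minimal $f$ satisfying \eqref{range} is a cocycle whose support contains at most $J$ disjoint cycles.

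\step{2} {\it A sketch of $f$.} This part and the next are deterministic. Given a ridge $\tau$ and a vertex $v\notin\tau$, exactly one value at $\tau$ would make $\delta f(\tau\cup\{v\})$ vanish, the other values of $f$ being kept. Call it the {\it prediction} of $v$ at $\tau$. It depends only on the values of $f$ at ridges containing $v$.

Let $\nu_\tau(a)$ be the proportion of vertices $v\notin\tau$ that predict $a$. Let $\kappa_\tau$ be the proportion for which $\tau\cup\{v\}$ contains a ridge of $F$ other than $\tau$. Then
\begin{equation}\label{basic}
1-\nu_\tau(0)\le\kappa_\tau,\qquad\sum_\tau\kappa_\tau\le dm,\qquad W(f)=\sum_\tau\bigl(1-\nu_\tau(f(\tau))\bigr).
\end{equation}

For each $\tau$, the sum of $\kappa_\tau/\gamma$ over all powers of two $\gamma\ge\kappa_\tau/2$ is at most $4$. So there is a power of two $\gamma\in[n^{-1/5},n^{-1/10}]$ with
\begin{equation}\label{gamma}
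\sum_{\tau\in F:\ \kappa_\tau\le2\gamma}\kappa_\tau=O(\gamma m/\log n).
\end{equation}
Put $\zeta=\gamma/\sqrt{\log n}$.

Let $V$ be a set of $\lceil\sqrt n\,\rceil$ vertices, and let $S$ be the set of ridges meeting $V$. For $\tau\notin S$, define $\hat\nu_\tau(a)$ and $\hat\kappa_\tau$ like $\nu_\tau(a)$ and $\kappa_\tau$, but with $v$ ranging over $V$ only. We can choose $V$ so that
\begin{gather}
|\hat\nu_\tau(a)-\nu_\tau(a)|\le\zeta\quad\text{and}\quad|\hat\kappa_\tau-\kappa_\tau|\le\zeta\qquad\text{for all }\tau\notin S,\ a\in\F_p,\label{sample1}\\
|F\cap S|+\sum_{\tau\in S}\kappa_\tau\le mn^{-1/3}.\label{sample2}
\end{gather}
Indeed, a random $V$ satisfies \eqref{sample1} w.h.p.\ by Hoeffding's inequality, since $\zeta^2|V|\ge n^{1/10}/\log n$. It satisfies \eqref{sample2} w.h.p.\ by Markov's inequality.

The {\it sketch} of $f$ consists of $m$, $\gamma$, $V$ and the restriction of $f$ to $S$. By \eqref{sample2}, and because $m\ge n/\log^2n$, the number of sketches with a given $m$ is $e^{o(m)}$.

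The sketch determines all $\hat\nu_\tau$ and $\hat\kappa_\tau$. Hence it determines the sets
$$
R=\{\tau\notin S:\hat\kappa_\tau\ge\gamma\},\qquad Q=\{\tau\notin S:\hat\kappa_\tau<\gamma\},
$$
and the probability distributions
$$
\mu_\tau(a)=\frac{\hat\nu_\tau(a)+2\zeta}{1+2p\zeta},\qquad\tau\in R.
$$
We have $\kappa_\tau\le2\gamma$ on $Q$ and $\kappa_\tau\ge\gamma/2$ on $R$. So $|R|\le2dm/\gamma$, and
\begin{equation}\label{Rsmall}
\zeta|R|=o(m),\qquad\mu_\tau(a)=\nu_\tau(a)+O(\zeta),\qquad\sum_{\tau\in R}(1-\mu_\tau(0))=O(m).
\end{equation}
The formula $\mu(g)=\prod_{\tau\in R}\mu_\tau(g(\tau))$ defines a probability distribution on the cochains $g$ that agree with the sketch on $S$ and vanish on $Q$. For such $g$ put
$$
U(g)=\sum_{\tau\in R}\bigl(1-\mu_\tau(g(\tau))\bigr).
$$

\step{3} {\it Two expressions for $W(f)$.} Let $g$ equal $f$ on $S\cup R$ and $0$ on $Q$, and let $A=F\cap Q$. The {\it record} of $f$ consists of its sketch, $g$ and $A$. It determines $F$, but not the values of $f$ on $A$.

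Call a simplex {\it crowded} if it contains a ridge of $A$ and another ridge of $F$. By \eqref{gamma},
\begin{equation}\label{crowded}
\#\{\text{crowded simplices}\}\le r\sum_{\tau\in A}\kappa_\tau=o(r\zeta m).
\end{equation}
Call a simplex {\it forbidden} if it is not crowded and $\delta f\ne0$ on it. Among the simplices that are not crowded, the forbidden ones are of two disjoint kinds: those that contain a ridge of $A$, and those on which $\delta g\ne0$. So the record determines the forbidden simplices. Counting the two kinds gives
\begin{equation}\label{W1}
W(f)=W(g)+(d+1)|A|+o(m).
\end{equation}

For $\tau\in Q$, let $\lambda_\tau$ be the proportion of simplices containing $\tau$ on which $\delta g\ne0$, and let $rk_\tau$ be the number of neighbors of $\tau$ in $Q$. Put
$$
\Lambda=\Lambda(g,A)=\sum_{\tau\in Q}\lambda_\tau+\sum_{\tau\in A}k_\tau.
$$
Apart from contributions of crowded simplices, $r\Lambda$ counts the pairs $\tau\subset\sigma$ with $\tau\in Q\setminus A$ and $\sigma$ forbidden. By \eqref{crowded}, the number of these pairs is $r(\Lambda+o(m))$.

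Now split the last sum in \eqref{basic} into four parts. The ridges of $S$ contribute $o(m)$, by \eqref{sample2}. Those of $R$ contribute $U(g)+o(m)$, by \eqref{Rsmall}. Those of $A$ contribute $|A|+o(m)$, since $\nu_\tau(f(\tau))\le2\gamma$ there. Those of $Q\setminus A$ contribute $\Lambda+o(m)$. Thus
\begin{equation}\label{W2}
W(f)=U(g)+|A|+\Lambda+o(m).
\end{equation}
As $W(f)\le(d+1)m$, we have $\Lambda=O(m)$. Comparing \eqref{W1} with \eqref{W2},
\begin{equation}\label{Lambda}
\Lambda=d|A|+W(g)-U(g)+o(m).
\end{equation}

\step{4} {\it The probability of a record.} Suppose that $f$ is a cocycle whose support contains at most $J$ disjoint cycles. Then the following two events occur. They are independent, and they are defined in terms of the record alone.
\begin{itemize}
\item[$\mathcal B$:] No ridge of $R\cup(Q\setminus A)$ picks a forbidden simplex.
\item[$\mathcal C$:] There is a partial map $\phi:A\to A$ with at most $J$ cycles, such that $\sigma(\tau)=\tau\cup\phi(\tau)$ where $\phi$ is defined, and $\sigma(\tau)$ is a simplex with $\delta g\ne0$ for the other $\tau\in A$.
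\end{itemize}
To see $\mathcal C$, put $\phi(\tau)=\tau$ if $\tau$ abstains, and let $\phi(\tau)$ be another ridge of $A$ in $\sigma(\tau)$ if there is one. In the remaining case $\delta g(\sigma(\tau))=\pm f(\tau)\ne0$.

Our union bound will be over records. To estimate the probabilities for a given record, we may use any one $f$ that has this record. Let $e_\tau$ be the proportion of crowded simplices among those containing $\tau$. Since $q\le\zeta$, a ridge $\tau\in R$ avoids the forbidden simplices with probability at most
$$
\nu_\tau(g(\tau))+\zeta+e_\tau\le\bigl(\nu_\tau(g(\tau))+\zeta\bigr)e^{e_\tau/\zeta}\le(1+2p\zeta)\,\mu_\tau(g(\tau))\,e^{e_\tau/\zeta}.
$$
By \eqref{Rsmall} and \eqref{crowded}, the product of these bounds is $\mu(g)e^{o(m)}$. The ridges of $Q\setminus A$ all avoid the forbidden simplices with probability at most $e^{-(1-q)(\Lambda+o(m))}$. Hence
\begin{equation}\label{PB}
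\prob(\mathcal B\cap\mathcal C)\le\mu(g)\,\prob(\mathcal C)\,e^{-\Lambda+o(m)}.
\end{equation}

\step{5} {\it Summing over $A$.} Fix the sketch and $g$. We claim that for $0<\theta\le1$,
\begin{equation}\label{forest}
\sum_{A\subset Q,\ |A|\le m}\prob(\mathcal C)\,\theta^{|A|}e^{-\theta\Lambda(g,A)}\le e^{o(m)}.
\end{equation}
Consider rooted trees whose nodes are ridges of $Q$ and whose edges join neighbors. Give each node $\tau$ the weight $\theta e^{-\theta k_\tau}$, each edge the weight $1/r$, and each tree the product of these weights. Let $T_i(\tau)$ be the total weight of the trees with root $\tau$ and height less than $i$. Then $T_0=0$, and by induction
$$
T_{i+1}(\tau)\le\theta e^{-\theta k_\tau}\prod_{\tau'}\bigl(1+T_i(\tau')/r\bigr)\le\theta,
$$
where $\tau'$ ranges over the $rk_\tau$ neighbors of $\tau$ in $Q$. So all the trees with a given root have total weight at most $\theta$.

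Bound $\prob(\mathcal C)$ by a sum over $\phi$, and treat the components of $\phi$ separately. A component without a cycle is a tree, rooted at a ridge $\tau$ where $\phi$ is undefined. This root makes a suitable choice with probability at most $\lambda_\tau$. The collections of such components therefore contribute a factor of at most
$$
\prod_{\tau\in Q}(1+\theta\lambda_\tau)\le\exp\Bigl(\theta\sum_{\tau\in Q}\lambda_\tau\Bigr).
$$
This cancels the part of $e^{-\theta\Lambda}$ that is not included in the node weights.

A component with a cycle and $s$ ridges is a rooted tree together with one more arc, leaving the root. This arc has at most $s$ possible values, each of probability at most $K/r$. If there are $j$ such components, the product of their sizes is at most $(m/j)^j$. So the left side of \eqref{forest} is at most
$$
1+\sum_{1\le j\le J}\frac{(KN/r)^j}{j!}\Bigl(\frac mj\Bigr)^j.
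$$
Since $N/r\le m\log^2n$ and $J=3m/L$, this is $\exp(O(m\log\log n/L))$, which proves \eqref{forest}.

\step{6} {\it Summing over $g$.} Let $c$ be as in Lemma \ref{lem:gain}, and put
$$
c'=\frac{c}{4(d+1)},\qquad\eta=\frac{\min\{\eps,c'\}}4.
$$
Let $\overline U$ and $\overline W$ be the means of $U(g)$ and $W(g)$ under $\mu$. The first agrees with $\overline U$ of Lemma \ref{lem:gain}, the laws on $S\cup Q$ being point masses. Call $g$ {\it typical} if $|U(g)-\overline U|\le\eta m$ and $|W(g)-\overline W|\le\eta m$.

Changing one value of $g$ changes $U$ and $W$ by at most $d+1$. So in their Doob martingales, the step that reveals $g(\tau)$ has size at most $d+1$ and conditional variance at most $(d+1)^2(1-\mu_\tau(0))$. By \eqref{Rsmall} these variances sum to $O(m)$. Freedman's inequality \cite{fr} states that a martingale with steps at most $b$ and total conditional variance at most $v$ deviates by $t$ with probability at most $2\exp(-t^2/(2v+2bt))$. Hence the atypical $g$ have $\mu$-measure $e^{-\Omega(m)}$. By \eqref{PB}, and \eqref{forest} with $\theta=1$, th
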